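\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\inv}{^{-1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathrm{L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmi}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{A short construction of continuous Radon models for infinite measure-preserving actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

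\begin{document}

\maketitle

\begin{abstract}
Hoareau and Le Maître proved that a Borel action of a locally compact Polish group $G$ preserving a $\sigma$-finite measure always has a continuous model on a locally compact Polish space with a Radon measure. We give a one-page proof of the strong form of their theorem, in which no null set is discarded. The model is the same for all actions: it is the weak-$*$ unit ball of $\LL^\infty(G)$ with the origin removed. A variant of the argument answers a question of theirs: for any Polish group, a continuous model with a locally finite measure can be made locally compact.
\end{abstract}

{\small\noindent\textbf{MSC-classification:} \textbf{Primary}: 22F10; 37A40. \textbf{Secondary}: 37A15; 54H05.}

\tableofcontents

\section{Introduction}

A classical way of studying a measurable flow on a space $X$ is to record the values of a bounded function $f:X\to\R$ along each trajectory. Every point then becomes a bounded function of time, and the flow becomes the translation flow on a ball of $\LL^\infty(\R)$. For the weak-$*$ topology, this is a continuous flow on a compact space. Such a model is well suited to finite invariant measures, but an infinite measure on a compact space is never Radon. The main theorem of Hoareau and Le Maître \cite[Thm.~1]{HLM} says that locally compact spaces are enough to accommodate infinite measures.

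\begin{thmi}[Hoareau--Le Maître, see Cor.~\ref{cor: spatial}]\label{thmi: spatial}
Every measure-preserving Borel action of a locally compact Polish group on a standard $\sigma$-finite space is spatially isomorphic to a continuous action on a locally compact Polish space which preserves a Radon measure.
\end{thmi}

They also prove that the isomorphism can be defined at every point \cite[Thm.~2]{HLM}. The purpose of this note is to show that the recording procedure above already gives this stronger result, provided that $f$ is \emph{injective, positive and integrable}. Injectivity ensures that distinct points have distinct records, and positivity that no record is zero. Integrability ensures, by Markov's inequality, that the measure is locally finite away from zero. So it suffices to remove zero from the ball.

\begin{thmi}[see Thm.~\ref{thm: embedding}]\label{thmi: embedding}
Let $G$ be a locally compact Polish group, and let
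\[
Y_G=\{y\in\LL^\infty(G)\colon 0<\norm y_\infty\leq 1\}.
\]
For the weak-$*$ topology, $Y_G$ is a locally compact Polish space on which $G$ acts continuously by left translation. For every measure-preserving Borel $G$-action on a standard $\sigma$-finite space $(X,\lambda)$, there is a $G$-equivariant Borel injection $\Phi:X\to Y_G$ such that $\Phi_*\lambda$ is a $G$-invariant Radon measure.
\end{thmi}

The only earlier proofs of Theorem~\ref{thmi: spatial} that we know of in this generality are the two given in \cite{HLM}. Both use convolution to produce $G$-continuous functions, and take as a model the Gelfand spectrum of a separable $C^*$-algebra of such functions. The measure is then constructed from a result on dense ideals and the Riesz--Markov--Kakutani theorem. The first proof continues by extending the Gelfand isomorphism to von Neumann algebras, and ends with Mackey's theorem on the uniqueness of point realizations \cite[Thm.~3.6, Thm.~4.3 and Cor.~4.4]{HLM}. The second one begins with the compact model theorem of Varadarajan, from which it builds a countable family of integrable $G$-continuous functions separating points \cite[Thm.~5.1 and Thm.~5.4]{HLM}. None of these steps is needed here. Besides basic facts on Borel spaces and measures, we use the Banach--Alaoglu theorem, the continuity of translations in $\LL^1(G)$ and the Fubini--Tonelli theorem.

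The map $\Phi$ itself is classical. Representing points by functions on the group goes back to Mackey \cite{Mac} and Varadarajan \cite{Var}, and the unit ball of $\LL^\infty(G)$ is a standard tool for building compact models, see \cite[Thm.~2.1.19]{Zim} and \cite[Sec.~2.3]{CP}. For infinite measures, the closest argument is that of Bevilacqua and Bowen \cite[Sec.~3.2]{BB}, who treat countable groups $\Gamma$. They code an action inside $\{0,1\}^{\Gamma\times\N}$ by a sequence of finite measure sets, and note that a cylinder has finite measure as soon as it prescribes a $1$. The relevance of bounded integrable functions separating points was identified in \cite[Thm.~5.1]{HLM}. Our contribution is the observation that a single such function, with no continuity property, turns the classical compact model into a Radon model.

The same proof applies to boolean actions, and so recovers \cite[Thm.~4.3]{HLM} (see Proposition~\ref{prop: boolean}). Finally, removing zero from a compact space of functions is useful even when there is no Haar measure. It yields the following result, which settles the question left open in \cite[Rem.~1.2 and Rem.~5.2]{HLM}. It plays no role in the proof of the first two theorems.

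\begin{thmi}[see Thm.~\ref{thm: Polish}]\label{thmi: Polish}
Let a Polish group $G$ act continuously on a Polish space $X$, preserving a locally finite measure $\lambda$. Then there are a continuous $G$-action on a locally compact Polish space $Y$ and a $G$-equivariant Borel injection $\Phi:X\to Y$ such that $\Phi_*\lambda$ is Radon.
\end{thmi}

\section{Preliminaries}

\subsection{Spatial actions on standard \texorpdfstring{$\sigma$}{sigma}-finite spaces}

By a \textbf{standard $\sigma$-finite space} $(X,\lambda)$ we mean a standard Borel space with a $\sigma$-finite Borel measure. Atoms are allowed. We need two facts on standard Borel spaces. First, each of them admits a Borel injection into any nontrivial interval \cite[Thm.~15.6]{Kec}. Second, by the Lusin--Souslin theorem, a Borel injection between two of them has a Borel image and a Borel inverse on that image \cite[Cor.~15.2]{Kec}.

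\begin{defi}
A \textbf{spatial} measure-preserving action of a Polish group $G$ on $(X,\lambda)$ is an action $(g,x)\mapsto g\cdot x$ which is Borel as a map $G\times X\to X$ and leaves $\lambda$ invariant. Two such actions are \textbf{spatially isomorphic} if, after restriction to invariant conull Borel subsets, there is a measure-preserving Borel isomorphism between them which is $G$-equivariant at every point.
\end{defi}

\subsection{Locally finite measures}\label{sec: locally finite}

A Borel measure on a Polish space is \textbf{locally finite} if the open sets of finite measure cover the space. It is \textbf{Radon} if it is finite on compact sets, inner regular on open sets and outer regular on Borel sets. A locally finite measure is clearly finite on compact sets, and on a locally compact Polish space every Borel measure which is finite on compact sets is Radon \cite[Prop.~7.2.3]{Coh}. We will thus only have to check local finiteness.

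All our models are obtained by removing a point from a compact metrizable space. Being open in that space, they are locally compact and Polish.

\subsection{The unit ball of \texorpdfstring{$\LL^\infty(G)$}{Linfinity(G)}}\label{sec: ball}

Let $G$ be a locally compact Polish group with a left Haar measure $m$. All functions are real-valued. The measure $m$ is $\sigma$-finite, the space $\LL^1(G)$ is separable, and its dual is $\LL^\infty(G)$ for the pairing $\pair yu=\int_G yu\,dm$. By the Banach--Alaoglu theorem, the closed unit ball $B_G$ of $\LL^\infty(G)$ is compact and metrizable for the weak-$*$ topology. This topology is generated on $B_G$ by countably many of the maps $\pair\cdot u$, so a map into $B_G$ is Borel as soon as its composition with each $\pair\cdot u$ is Borel.

The group $G$ acts on $B_G$ and on $\LL^1(G)$ by \textbf{left translation}: $(g\cdot y)(h)=y(g\inv h)$. We recall the proof of the following standard fact.

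\begin{lem}\label{lem: ball}
Left translation defines a continuous $G$-action on the locally compact Polish space $Y_G=B_G\setminus\{0\}$.
\end{lem}

\begin{proof}
The point $0$ is fixed, so $Y_G$ is invariant. Let $u\in\LL^1(G)$. By left invariance of $m$, we have $\pair{g\cdot y}u=\pair y{g\inv\cdot u}$. Hence if $g_n\to g$ in $G$ and $y_n\to y$ in $B_G$, then
\[
\abs{\pair{g_n\cdot y_n}u-\pair{g\cdot y}u}
\leq\norm{g_n\inv\cdot u-g\inv\cdot u}_1+\abs{\pair{y_n-y}{g\inv\cdot u}}.
\]
The first term tends to $0$ by continuity of translations in $\LL^1(G)$, and the second one by weak-$*$ convergence.
\end{proof}

\section{Spatial actions and continuous Radon models}

We first choose the function to be recorded along orbits.

\begin{lem}\label{lem: function}
Every standard $\sigma$-finite space $(X,\lambda)$ admits an integrable Borel injection $f:X\to(0,1]$.
\end{lem}

\begin{proof}
Take a Borel injection $t:X\to(\frac12,1]$ and a partition $(X_n)_{n\in\N}$ of $X$ into Borel sets of finite measure. Choose integers $0\leq k_0<k_1<\cdots$ with $2^{-k_n}\lambda(X_n)\leq 2^{-n}$, and let $f=2^{-k_n}t$ on $X_n$. Then $\int_Xf\,d\lambda\leq2$. Moreover $f$ maps the sets $X_n$ injectively into the pairwise disjoint intervals $(2^{-k_n-1},2^{-k_n}]$, so it is injective.
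\end{proof}

Together with Lemma~\ref{lem: ball}, the next statement is Theorem~\ref{thmi: embedding}.

\begin{thm}\label{thm: embedding}
Consider a spatial measure-preserving action of a locally compact Polish group $G$ on a standard $\sigma$-finite space $(X,\lambda)$, and let $f$ be as in Lemma~\ref{lem: function}. For $x\in X$, let $\Phi(x)\in\LL^\infty(G)$ be the class of the function
\[
h\longmapsto f(h\inv\cdot x).
\]
Then $\Phi$ is a $G$-equivariant Borel injection $X\to Y_G$, and $\eta=\Phi_*\lambda$ is a $G$-invariant Radon measure on $Y_G$.
\end{thm}

\begin{proof}
\textbf{Step 1. $\Phi$ is a Borel injection into $Y_G$.}
Since $0<f\leq1$, we have $\Phi(x)\in Y_G$ for every $x\in X$. The function $(h,x)\mapsto f(h\inv\cdot x)$ is bounded and Borel, so for each $u\in\LL^1(G)$ the map
\[
x\longmapsto\pair{\Phi(x)}u=\int_G f(h\inv\cdot x)u(h)\,dm(h)
\]
is Borel by the Fubini--Tonelli theorem. Thus $\Phi$ is Borel. If $\Phi(x)=\Phi(x')$, then $f(h\inv\cdot x)=f(h\inv\cdot x')$ for almost every $h\in G$, hence for at least one $h$. As $f$ is injective, we get $h\inv\cdot x=h\inv\cdot x'$, and so $x=x'$.

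\medskip\noindent
\textbf{Step 2. $\eta$ is Radon.}
Let $y\in Y_G$. Since $y\neq0$, there is $u\in\LL^1(G)$ such that $\pair yu>1$. Then $U=\{z\in Y_G\colon\pair zu>1\}$ is an open neighborhood of $y$. Markov's inequality, the Fubini--Tonelli theorem and the invariance of $\lambda$ give
\begin{align*}
\eta(U)\leq\int_X\abs{\pair{\Phi(x)}u}d\lambda(x)
&\leq\int_G\abs{u(h)}\int_X f(h\inv\cdot x)\,d\lambda(x)\,dm(h)\\
&=\norm u_1\norm f_1<+\infty.
\end{align*}
So $\eta$ is locally finite, hence Radon by Section~\ref{sec: locally finite}.

\medskip\noindent
\textbf{Step 3. Equivariance.}
For all $g\in G$ and all $x\in X$, both $\Phi(g\cdot x)$ and $g\cdot\Phi(x)$ are the class of $h\mapsto f(h\inv g\cdot x)$, so they are equal. It follows that $g_*\eta=\Phi_*(g_*\lambda)=\eta$.
\end{proof}

Theorem~\ref{thmi: spatial} is now immediate.

\begin{cor}\label{cor: spatial}
Let $G$ be a locally compact Polish group. Every spatial measure-preserving $G$-action on a standard $\sigma$-finite space $(X,\lambda)$ is spatially isomorphic to the continuous action by left translation on $(Y_G,\eta)$, for some invariant Radon measure $\eta$.
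\end{cor}

\begin{proof}
Take $\Phi$ and $\eta$ as in Theorem~\ref{thm: embedding}. By the Lusin--Souslin theorem, $\Phi$ is a Borel isomorphism from $X$ onto the Borel set $\Phi(X)$. This set is invariant because $\Phi$ is equivariant. By the definition of $\eta$, it is conull and $\Phi$ is measure-preserving.
\end{proof}

\begin{rem}
In \cite{HLM}, spaces are assumed to be uncountable, and measures to be nonzero and atomless. Since $\Phi$ is injective, these properties pass from $(X,\lambda)$ to $(Y_G,\eta)$.
\end{rem}

\section{Further applications}

\subsection{Boolean actions of locally compact groups}

Following \cite{HLM}, we call a Borel map $\alpha:G\times X\to X$ a \textbf{boolean} measure-preserving action if each $\alpha(g,\cdot)$ is a measure-preserving bijection of $(X,\lambda)$ and, for each pair $g,h\in G$, the identity $\alpha(gh,x)=\alpha(g,\alpha(h,x))$ holds for almost every $x$. Our construction gives such an action a continuous Radon model directly, without first making it spatial.

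\begin{prop}[{cf.~\cite[Thm.~4.3]{HLM}}]\label{prop: boolean}
Let $\alpha$ be a boolean measure-preserving action of a locally compact Polish group $G$ on a standard $\sigma$-finite space $(X,\lambda)$. There is a Borel injection $\Phi:X\to Y_G$ such that $\Phi_*\lambda$ is an invariant Radon measure and, for each $g\in G$, we have $\Phi(\alpha(g,x))=g\cdot\Phi(x)$ for almost every $x\in X$.
\end{prop}

\begin{proof}
With $f$ as in Lemma~\ref{lem: function}, let $\Phi(x)$ be the class of $h\mapsto f(\alpha(h\inv,x))$. Steps 1 and 2 above only use that $\alpha$ is Borel and that each $\alpha(g,\cdot)$ is a measure-preserving bijection, so they apply unchanged. Now fix $g\in G$. By the Fubini--Tonelli theorem, almost every $x\in X$ satisfies $\alpha(h\inv,\alpha(g,x))=\alpha(h\inv g,x)$ for almost every $h\in G$. For such an $x$ we have $\Phi(\alpha(g,x))=g\cdot\Phi(x)$. The invariance of $\Phi_*\lambda$ follows as in Step 3.
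\end{proof}

\subsection{Locally finite models for arbitrary Polish groups}

We finally prove Theorem~\ref{thmi: Polish}, replacing $B_G$ by a space of Lipschitz functions. The coding of points by subsets of $G$ that we use comes from Becker and Kechris \cite[Sec.~2.6]{BK}, and spaces of Lipschitz functions appear as universal $G$-spaces in \cite{Hjo} and \cite{JZ}. What we add is again the control of the measure away from zero.

\begin{thm}\label{thm: Polish}
Every Polish group $G$ has a continuous action on a locally compact Polish space $Y$ with the following property. Whenever $G$ acts continuously on a Polish space $X$ and preserves a locally finite measure $\lambda$, there is a $G$-equivariant Borel injection $\Phi:X\to Y$ such that $\Phi_*\lambda$ is Radon.
\end{thm}

\begin{proof}
\textbf{Step 1. The space.}
By the Birkhoff--Kakutani theorem \cite[Thm.~9.1]{Kec}, the group $G$ has a compatible left-invariant metric $d\leq1$. Let $L$ be the space of $1$-Lipschitz functions $(G,d)\to[0,1]$, with the topology of pointwise convergence. It is closed in $[0,1]^G$, hence compact, and it is metrizable because restriction to a countable dense subset of $G$ is injective on $L$. Left translation preserves $L$. This action is continuous: if $g_i\to g$ and $\varphi_i\to\varphi$, then for every $h\in G$,
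\[
\abs{\varphi_i(g_i\inv h)-\varphi(g\inv h)}\leq d(g_i\inv h,g\inv h)+\abs{\varphi_i(g\inv h)-\varphi(g\inv h)}\longrightarrow0.
\]
We let $Y=L^\N\setminus\{0\}$ with the diagonal action, where $0$ is the sequence of zero functions.

\medskip\noindent
\textbf{Step 2. The embedding.}
Fix a countable basis of $X$, and let $(F_n)_{n\in\N}$ list, possibly with repetitions, those closures of basic open sets which have finite measure. Since $X$ is metrizable and $\lambda$ is locally finite, every point of $X$ has a neighborhood basis made of sets $F_n$. Define $\Phi=(\Phi_n)_{n\in\N}:X\to L^\N$ by
\[
\Phi_n(x)(h)=d(h,E_n(x)),\quad\text{where }E_n(x)=\{k\in G\colon k\inv\cdot x\notin F_n\}
\]
and $d(h,\emptyset)=1$. We have $E_n(g\cdot x)=gE_n(x)$ and $d$ is left-invariant, so $\Phi$ is equivariant. It is Borel because for $0<r\leq1$, the set
\[
\{x\in X\colon\Phi_n(x)(h)<r\}=\bigcup_{k\colon d(h,k)<r}k\cdot(X\setminus F_n)
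\]
is open. If $F_n$ is a neighborhood of $x$, then $\Phi_n(x)(e_G)>0$ by continuity of the action. In particular $\Phi$ takes its values in $Y$. Given $x'\neq x$, we may choose this neighborhood so that $x'\notin F_n$, and then $\Phi_n(x')(e_G)=0$. So $\Phi$ is injective.

\medskip\noindent
\textbf{Step 3. The measure.}
The open sets $U_{n,h}=\{y\in Y\colon y_n(h)>0\}$, for $n\in\N$ and $h\in G$, cover $Y$. If $\Phi(x)\in U_{n,h}$, then $h\notin E_n(x)$, which means that $x\in h\cdot F_n$. Therefore
\[
\Phi_*\lambda(U_{n,h})\leq\lambda(h\cdot F_n)=\lambda(F_n)<+\infty.
\]
So $\Phi_*\lambda$ is locally finite, hence Radon.
\end{proof}

\begin{rem}
By composing embeddings, we see that condition (iii) of \cite[Rem.~5.2]{HLM} is equivalent to the two conditions of \cite[Thm.~5.1]{HLM}. Likewise, a boolean action of a Polish group which has a continuous Polish model with a locally finite measure also has a continuous Radon model, which answers \cite[Rem.~1.2]{HLM}. The local finiteness assumption cannot be dropped from Theorem~\ref{thm: Polish}, as shown by the action of the infinite symmetric group in \cite[Sec.~5.4]{HLM}.
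\end{rem}

\end{document}
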